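\documentclass[amsmath,nofootinbib,onecolumn]{revtex4-1}
\usepackage{amssymb}
\newcommand{\q}{\mathfrak q}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\W}{\mathcal W}
\newcommand{\J}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Mode stability and the exact horizon transient of charged fields on Reissner-Nordstr\"om black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the growth, peak and decline of the transient horizon instability of a charged scalar on a nearly extremal Reissner-Nordstr\"om black hole. For each harmonic we prove a leading-order formula whose error bound is uniform in time and in the surface gravity, down to extremality. When the conformal weight is complex, the rescaled transient has no extremal limit and is instead periodic in the logarithm of the surface gravity. The proof uses a monotone current which establishes mode stability for every Reissner-Nordstr\"om black hole and every scalar charge, a problem that was open away from extremality. At real frequencies mode stability extends to the whole Kerr-Newman family.
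\end{abstract}
\maketitle

\section{Introduction}

A black hole sheds its perturbations at a rate set in part by its surface gravity, so the extremal solutions are a natural place to look for instabilities. Aretakis showed that transverse derivatives of a neutral scalar grow polynomially along an extremal horizon \cite{Aretakis}. A nearly extremal hole shows the same growth for a limited time \cite{MRT,AKU}. Superradiant perturbations grow faster, as was first seen for the nonaxisymmetric modes of Kerr \cite{CGZ,GZZ}.

Zimmerman \cite{Z} found the corresponding effect for a massless scalar of charge $q$ on a Reissner-Nordstr\"om (RN) black hole of charge $Q$. Each spherical harmonic has a conformal weight
\begin{equation}
h=\tfrac12+\nu,\qquad \nu^2=(\ell+\tfrac12)^2-\q^2,\qquad \q:=qQ .
\end{equation}
We call the harmonic \emph{supplementary} if $\nu>0$, \emph{critical} if $\nu=0$, and \emph{principal} if $\nu=-i\delta$ with $\delta>0$. (This sign of $\im h$ is opposite to that of \cite{Z}.) Formal matching and a numerical Laplace inversion led him to the rate $v^{n-\re h}$ for the $n$th transverse derivative at advanced time $v$. For small $\sigma=(r_+-r_-)/r_+$ he summed approximate quasinormal modes and obtained a transient of duration $1/\sigma$. The log-periodic structure of extremal tails was later worked out, also formally, in \cite{GZ,CZ}.

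The strongest rigorous results are due to Gajic \cite{G1,G2}. He proves energy estimates and precise tails, and confirms the extremal rates for $\ell(\ell+1)<\q^2$. His work leaves two questions. The first is the shape and height of the transient. He bounds it from below on a window of times that ends at a small fraction of $1/\sigma$, while the field still follows the extremal solution. The second is mode stability, which he proves for $\sigma\ll1$ or $|\q|\ll1$. The transformation methods developed for Kerr \cite{Whiting,SR,TdC} miss part of the superradiant range on the rest of the RN family. There he assumes mode stability on the real axis and poses it as an open problem (Remark 1.4 of \cite{G1}).

Here we answer both questions. Theorem \ref{t:mode} excludes oscillating and growing modes for all $\sigma$, $\q$ and $\ell$, with a bound that stays uniform at both ends of the superradiant range. Theorem \ref{t:law} gives every growing derivative of every harmonic, with one error bound for all $v\ge1$ and all $\sigma\ge0$. It yields the height of the transient with its constant. It also shows that the overtone sum of \cite{Z} is not asymptotically exact for principal harmonics: the omitted terms do not vanish as $\sigma\to0$, and they are of relative order one when $\delta$ is small. The appendix extends real-frequency mode stability to charged fields on Kerr-Newman.

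Our stability argument splits the radial line at the zero of the local frequency and uses a monotone current on each side. This strategy appears in Hintz's proof for neutral fields on subextremal Kerr-de~Sitter \cite{Hintz}, and our multiplier is a frequency-dependent relative of the $r^p$ multipliers of \cite{DR}. The new ingredient is an explicit current for the charged problem that also works at complex frequency and at extremality. The matching follows \cite{TP,Z}, to which we add error bounds. Unlike \cite{G1,G2}, we treat one harmonic at a time and take data supported away from the horizon. Our proofs do not rely on those two papers.

We set $G=c=r_+=1$. The product $\q\ne0$ is held fixed as $\sigma$ varies, and complex conjugation lets us assume $\q>0$. Constants in estimates may depend on $\q$, $\ell$, $n$, the source and the chosen exponents, but never on $\sigma$, $v$ or the frequency. Powers and logarithms take their principal values.

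\section{Field equations}

The metric is $ds^2=-f\,dv^2+2\,dv\,dr+r^2d\Omega^2$, where
\[
f=\Delta/r^2,\qquad \Delta=(r-r_+)(r-r_-)=x(x+\sigma),\qquad x=r-1 .
\]
We use the gauge potential $Q(1-1/r)\,dv$, so that $D_v=\partial_v-i\q(1-1/r)$. With $\lambda=\ell(\ell+1)$, a harmonic $\psi(v,r)$ of the field obeys
\begin{equation}\label{e:wave}
\partial_r(\Delta\partial_r\psi)+\partial_r(r^2D_v\psi)+r^2D_v\partial_r\psi-\lambda\psi=S .
\end{equation}
This equation makes sense for all $\sigma\in[0,1]$. We take $S$ smooth in $(\sigma,v,r)$ and supported in a fixed compact subset of $\{r>1\}$, and we let $\psi$ be the retarded solution. Smooth Cauchy data of compact support in the exterior reduce to this case on multiplying the solution by a cutoff in time.

Let $\hat\psi=\int e^{ikv}\psi\,dv$, and define
\begin{equation}
\omega=k+\q,\qquad s=-2ik,\qquad \eps=|s|+\sigma,\qquad K=\omega r^2-\q r=k+(\q+2k)x+\omega x^2 .
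\end{equation}
The superradiant bound is $k=0$. We always assume $\omega_I:=\im\omega\ge0$, which is the same as $\re s\ge0$. The homogeneous radial equation is
\begin{equation}\label{e:R}
(\Delta R')'-2iKR'-(\lambda+iK')R=0 .
\end{equation}
Put $\chi=\int_2^rK\,dr/\Delta$ and $u=re^{-i\chi}R$, and let a dot denote $d/dr_*=f\,d/dr$. Then
\begin{equation}\label{e:u}
\ddot u+(\kappa^2-V_0-V_1)u=0,\qquad \kappa=\omega-\frac{\q}{r},\qquad V_0=\frac{\lambda f}{r^2},\qquad V_1=\frac{ff'}{r}>0 .
\end{equation}

In Sec.~\ref{s:bc} we construct the solutions
\[
u_{\rm in}=re^{-i\chi}R_{\rm in},\qquad u_{\rm up}=e^{i\chi}U,
\]
with $R_{\rm in}=1$ at the horizon and $U=1$ at infinity. A \emph{mode} is a zero of their Wronskian $\W=u_{\rm in}\dot u_{\rm up}-\dot u_{\rm in}u_{\rm up}$.

The standard energy inequality bounds $\psi$ and each of its derivatives by an exponential in time. For large $\omega_I$ the transform therefore exists, and $re^{-i\chi}\hat\psi$ is square integrable in $r_*$. This selects $u_{\rm in}$ and $u_{\rm up}$ on the two sides of the source. Write $d_n(k)=\partial_r^n\hat\psi|_{r=1}$. Variation of parameters gives
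\begin{equation}\label{e:d0}
d_0=\frac1{\W}\int U\hat S\,\frac{dr}{r}.
\end{equation}
Since $S$ vanishes near the horizon, differentiating \eqref{e:R} $j$ times at $x=0$ gives
\begin{equation}\label{e:rec}
[s+(j+1)\sigma]\,d_{j+1}=\big[-(j+h-i\q)(j+1-h-i\q)+2i(2j+1)k\big]d_j+2i\omega j^2d_{j-1}.
\end{equation}
The problem is thus to control $\W$ in the upper half plane.

\section{Homogeneous solutions}

\subsection{Boundary conditions}\label{s:bc}

Both ends of the radial line are described by an equation
\begin{equation}\label{e:gen}
(DR')'-2iKR'-(\Lambda+iK')R=0,\qquad 0<y\le y_0,
\end{equation}
with polynomial coefficients, $D(0)=0$, $D'>0$ for $y>0$, and $\im K\ge0$. At the horizon this is \eqref{e:R}, with $y=x$. At infinity it is the equation for $U$, with $y=1/r$, $y_0=1/4$, $D=y^2f$, $\Lambda=\lambda+r\,df/dr$, and $\kappa$ in place of $K$.

The function $p=D'-2iK$ has positive real part for $y>0$. Its value at $y=0$ is $\sigma+s$ at the horizon and $-2i\omega$ at infinity. We call the points $(\omega,\sigma)=(\q,0)$ and $\omega=0$, where these values vanish, \emph{exceptional}. If $p(0)\neq0$, set $g=(\Lambda+iK')/p$ and $P=R'-gR$. Equation \eqref{e:gen} becomes $DP'+pP=-D(gR)'$, which is solved by
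\begin{align}
R(y)&=1+\int_0^y(gR+P)\,dt,\qquad P(y)=-\int_0^yE(y,t)\big[(g'+g^2)R+gP\big]dt,\label{e:volt}\\
E(y,t)&=\frac{D(t)}{D(y)}\exp\Big(2i\int_t^y\frac KD\Big),\qquad |E|\le1 .\nonumber
\end{align}
This Volterra system has a bounded kernel, so iteration converges to a solution $R\in C^1[0,y_0]$. This defines $R_{\rm in}$ and $U$. By dominated convergence, each is continuous in the parameters away from its own exceptional set and holomorphic in $\omega$ for $\omega_I>0$.

Near $(\omega,\sigma)=(\q,0)$ the function $U$ is Lipschitz in the parameters. Indeed, moving away from that point changes $g$ and $g'$ by $O(\eps)$ and changes $E$ by $O(\eps t/y^2)$, whose integral over $0<t<y$ is $O(\eps)$. If $U_0$ is the solution at $k=\sigma=0$, it follows that
\begin{equation}\label{e:lip}
U=U_0+O(\eps)\quad\text{in $C^1$ on compact subsets of $r>1$.}
\end{equation}

Finally, define the null derivatives $B_\pm=\dot u\mp i\kappa u$. Since $|e^{-i\chi}|\le1$ for $r\le2$ and $|e^{i\chi}|\le1$ for $r\ge2$,
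\begin{equation}\label{e:bdry}
u_{\rm in}=O(1),\ \ B_-[u_{\rm in}]=O(f)\quad(r\to1);\qquad
u_{\rm up}=O(1),\ \ B_+[u_{\rm up}]=O(r^{-2})\quad(r\to\infty).
\end{equation}
These last estimates are used only at fixed $(\omega,\sigma)$.

\subsection{Mode stability}\label{s:mode}

\subsubsection{A monotone current}

Write $\kappa_R=\re\kappa$ and $V=V_0+V_1$. Equation \eqref{e:u} is equivalent to
\begin{equation}\label{e:B}
\dot u=B_\pm\pm i\kappa u,\qquad \dot B_\pm=\mp i\kappa B_\pm+(V\mp i\dot\kappa)u .
\end{equation}
If $B_\pm\bar u=X+iY$ with $X$ and $Y$ real, then
\begin{align*}
\dot X&=|B_\pm|^2+V|u|^2\pm2\kappa_RY,\\
(|B_\pm|^2)\dot{}&=\pm2\omega_I|B_\pm|^2+2VX\mp2\dot\kappa Y,\\
(|u|^2)\dot{}&=2X\mp2\omega_I|u|^2 .
\end{align*}
The indefinite term $Y$ cancels in the derivative of
\begin{equation}\label{e:J}
\J_\pm=\re(B_\pm\bar u)+w\big(|B_\pm|^2-V_0|u|^2\big),\qquad w=\kappa_R/\dot\kappa .
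\end{equation}
Completing a square, we find
\begin{equation}\label{e:id}
\dot\J_\pm=(1+\dot w-w^2V_1)|B_\pm|^2+V_1|u+wB_\pm|^2+\big[V_0-(wV_0)\dot{}\,\big]|u|^2\pm2\omega_Iw\big(|B_\pm|^2+V_0|u|^2\big).
\end{equation}
So far we have used only that $V_0$, $V_1$ and $\dot\kappa\ne0$ are real.

Now insert the RN coefficients, and let $\rho=\re\omega/\q$. Then $\dot\kappa=\q f/r^2$ and $w=(\rho r^2-r)/f$. Hence $wV_0=\lambda(\rho-1/r)$, and the third term of \eqref{e:id} vanishes identically. For the first term we use $f'/f=\sum_\pm(r-r_\pm)^{-1}-2/r$ to obtain
\begin{equation}\label{e:pos}
1+\dot w-w^2V_1=2\rho r+\rho r^2(1-\rho r)\frac{f'}f=\rho r^2\left[\frac{1-\rho r_+}{r-r_+}+\frac{1-\rho r_-}{r-r_-}\right].
\end{equation}
This is nonnegative throughout the superradiant range $0\le\rho\le1$.

For such $\rho$, let $\J=\J_-$ where $\rho r<1$ and $\J=\J_+$ where $\rho r\ge1$. The last term of \eqref{e:id} is then nonnegative as well. At $\rho r=1$ we have $w=0$, and $\J$ jumps by $2\omega_I|u|^2\ge0$. Thus $\J$ is nondecreasing.

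In fact $\J$ is strictly increasing for every nonzero solution. Otherwise $u+wB_\pm=0$ on an interval, which we may shrink so that $u$ and $w$ have no zeros there. The ratio $b=B_\pm/u=-1/w$ is then real, and by \eqref{e:B} it obeys $\dot b=V-b^2\mp i(\dot\kappa+2\kappa b)$. The imaginary part gives $0=\dot\kappa+2\kappa_Rb=-\dot\kappa$, which is false.

By \eqref{e:bdry}, the only term of $\J_-[u_{\rm in}]$ that can survive at the horizon is $\lambda(1/r-\rho)|u|^2$. The same is true of $\J_+[u_{\rm up}]$ at infinity. Therefore, at every radius,
\begin{equation}\label{e:sign}
\J[u_{\rm in}]>0\quad(0\le\rho<1),\qquad \J[u_{\rm up}]<0\quad(0<\rho\le1).
\end{equation}
For $0<\rho<1$ the two solutions cannot be proportional.

The remaining frequencies are handled by the usual flux
\[
j=\im(\dot u\bar u)=\im(B_\pm\bar u)\pm\kappa_R|u|^2,\qquad dj/dr_*=-2\omega_I\kappa_R|u|^2 .
\]
Let $\tilde\jmath=j$ for $\rho\le0$ and $\tilde\jmath=-j$ for $\rho\ge1$. If $\omega_I>0$, then $\tilde\jmath$ is strictly increasing, and \eqref{e:bdry} gives $\tilde\jmath[u_{\rm in}]>0>\tilde\jmath[u_{\rm up}]$. If $\omega$ is real, then
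\begin{equation}\label{e:flux}
\tilde\jmath[u_{\rm in}]=|k|,\qquad \tilde\jmath[u_{\rm up}]=-|\omega| .
\end{equation}
So $\W\ne0$ at every nonexceptional point.

\subsubsection{Uniformity}

Let $\mathbf u=(u,\dot u)|_{r=2}$. The currents at $r=2$ are Hermitian forms in $\mathbf u$ with coefficients continuous in $(\omega,\sigma)$. Near $\omega=0$ the form in use is $\J_-$ or $j$. The solution $u_{\rm in}$ is continuous there, and at $\omega=0$ both forms are strictly positive on it, by \eqref{e:sign} and \eqref{e:flux}. For small $|\omega|$ and all $\sigma\in[0,1]$, the form in use is thus at least $c|\mathbf u_{\rm in}|^2$ on $\mathbf u_{\rm in}$, while it is nonpositive on $\mathbf u_{\rm up}$. The angle between the two complex lines is therefore bounded below.

Near $(\omega,\sigma)=(\q,0)$ the same argument applies with the roles exchanged: $u_{\rm up}$ is continuous, and $\J_+$ and $-j$ are both strictly negative on it. Compactness covers the rest of any bounded set of frequencies. We have proved the following.

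\begin{theorem}\label{t:mode}
For all $\q\ne0$, $\ell\ge0$ and $0\le\sigma\le1$, the Wronskian is nonzero at every nonexceptional frequency with $\im\omega\ge0$. For each $L$ there is a constant $c=c(\q,\ell,L)>0$ such that, at all such frequencies with $|\omega|\le L$,
\begin{equation}\label{e:angle}
|\W|\ge c\,|\mathbf u_{\rm in}|\,|\mathbf u_{\rm up}| .
\end{equation}
\end{theorem}

By continuity, $|\W|$ is also bounded below on compact sets of nonexceptional real frequencies and parameters. Gajic states his energy estimates (Theorem 1.1 of \cite{G1}) and his tails and instabilities (Theorems 1.1 and 1.2 of \cite{G2}) for the whole RN family under the hypothesis of mode stability on the real axis away from $\omega=0$. Theorem \ref{t:mode} supplies that hypothesis.

\subsubsection{High frequencies}

For $|\omega|\ge2\q$, substitute $u=(B_--B_+)/(2i\kappa)$ in the second equation of \eqref{e:B}. Since $\int(V+\dot\kappa)\,dr_*\le\lambda+1+\q$, the system for $(B_+,B_-)$ is diagonal up to a term whose $L^1(dr_*)$ norm is $O(1/|\omega|)$.

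For $u_{\rm in}$, the vector $e^{i\chi}(B_+,B_-)$ starts from $(-2ik,0)$ at the horizon. The diagonal part of its evolution is $\operatorname{diag}(0,2i\kappa)$, which does not increase norms. Gr\"onwall's inequality gives $e^{i\chi}(B_+,B_-)=(-2i\omega,0)+O(1)$. Integrating inward from infinity likewise gives $e^{-i\chi}(B_+,B_-)=(0,2i\omega)+O(1)$ for $u_{\rm up}$. Hence
\begin{equation}\label{e:high}
\W=2i\omega+O(1),\qquad U=O(1).
\end{equation}

\subsection{Near-zone solution}

We turn to small $\eps$, and measure solutions by $\|R\|_x=x^{1/2}(|R|+x|R'|)$. We may assume $\sigma>0$, because the final estimates pass to $\sigma=0$ by continuity. Put $z=s/\sigma$.

The near-zone equation is \eqref{e:R} with $K$ replaced by $k+\q x$. Its only $C^1$ solution with value $1$ at $x=0$ is
\begin{equation}
R_0={}_2F_1(h-i\q,\,1-h-i\q;\,1+z;\,-x/\sigma).
\end{equation}
To compare it with $R_{\rm in}$, use \eqref{e:volt} in the variable $y=x/\eps\in[0,1]$. Then $D=y(y+\sigma/\eps)$, and $K$ becomes
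\[
k/\eps+\q y+\eps y\,(2k/\eps+\omega y).
\]
The near-zone equation drops the last term. The pair $(k/\eps,\sigma/\eps)$ ranges over a compact set on which $p$ has no zero, so dropping this term changes $g$ and $g'$ by $O(\eps)$. It changes $E$ by at most $C\eps\,(t/y)\ln(y/t)=O(\eps)$. Thus
\begin{equation}\label{e:start}
\|R_{\rm in}\|_\eps+\|R_0\|_\eps=O(\eps^{1/2}),\qquad \|R_{\rm in}-R_0\|_\eps=O(\eps^{3/2}).
\end{equation}

Define
\begin{equation}
\Pi_\alpha(s,\sigma)=\sigma^\alpha\frac{\Gamma(1+z)}{\Gamma(1-\alpha+z)},\qquad \Pi_\alpha(s,0)=s^\alpha .
\end{equation}
By Stirling's formula, $\Pi_\alpha$ is continuous for $\eps>0$ and $|\Pi_\alpha|\le C\eps^{\re\alpha}$. If $\re\alpha<1$ it has no zeros, and $|\Pi_\alpha|\ge c\,\eps^{\re\alpha}$ as well. For $2\nu\notin\mathbb Z$, Eq.~(15.8.2) of \cite{DLMF} gives
\begin{equation}\label{e:conn}
R_0=\sum_\pm A_{\pm\nu}\,x^{-\alpha_\pm}\,{}_2F_1(\alpha_\pm,\alpha_\pm-z;1\mp2\nu;-\sigma/x),\qquad
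A_\nu=\frac{\Gamma(2\nu)}{\Gamma(\frac12+\nu-i\q)}\,\Pi_{1/2-\nu-i\q},
\end{equation}
where $\alpha_\pm=\frac12\mp\nu-i\q$. The $j$th term of either series is at most $(C\eps/x)^j$. Each series is therefore $1+O(\eps/x)$ for $x\gg\eps$, and applying $x\partial_x$ to it gives $O(\eps/x)$.

\subsection{Far-zone solutions}

The far-zone equation is \eqref{e:R} at $k=\sigma=0$. There $\chi=\q(x-1+\ln x)$, and $xe^{-i\chi}R$ solves Whittaker's equation in the variable $-2i\q x$ with parameters $(i\q,\nu)$. We need the solutions $R=\phi_{\pm\nu}$, where
\begin{equation}
\phi_\nu=x^{-1/2+\nu+i\q}\,{}_1F_1(\tfrac12+\nu+i\q;1+2\nu;2i\q x),
\end{equation}
and the outgoing solution, for which
\begin{equation}\label{e:U0}
U_0=\frac rx\,e^{-i\q x}(-2i\q x)^{-i\q}\,W_{i\q,\nu}(-2i\q x).
\end{equation}
The Wronskian of the Whittaker functions $M_{i\q,\nu}$ and $W_{i\q,\nu}$ is $-\Gamma(1+2\nu)/\Gamma(\frac12+\nu-i\q)$ \cite{DLMF}. The $r_*$ Wronskian of $re^{-i\chi}\phi_\nu$ with $e^{i\chi}U_0$ is therefore
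\begin{equation}\label{e:farW}
-(-2i\q)^{1/2-\nu-i\q}\,\frac{\Gamma(1+2\nu)}{\Gamma(\frac12+\nu-i\q)} .
\end{equation}

\subsection{Matching}

Define a far-zone solution $\Phi$ as follows. For a supplementary harmonic, $\Phi=A_\nu\phi_\nu$. For a principal harmonic, $\Phi=A_\nu\phi_\nu+A_{-\nu}\phi_{-\nu}$. For a critical harmonic, $\Phi$ is the limit of this sum as $\nu\to0$, in which the simple poles cancel.

Let $\beta_0=\min(\frac12,\nu)$ in the supplementary case and $\beta_0=\frac12$ otherwise. Fix $0<\beta<\beta_0$, choose $0<\eta<\min(\frac14,\beta_0-\beta)$, and put $\mu=\re\nu+\eta$.

At $x=\sqrt\eps$, the series in \eqref{e:conn} and in $\phi_{\pm\nu}$ equal $1+O(\eps^{1/2})$. The term omitted from $\Phi$ in the supplementary case has relative size $O(\eps^\nu)$. Hence
\begin{equation}\label{e:mid}
\|R_0-\Phi\|_{\sqrt\eps}\le C\eps^{(1-\mu)/2+\beta_0}.
\end{equation}
This also holds when $2\nu$ is an integer. To see this, regard $\lambda=\q^2+\nu^2-\frac14$ as a function of complex $\nu$. Then $R_0-\Phi$ is holomorphic on the closed disk of radius $\eta$ about the given value. The estimate holds on the boundary circle, and the maximum principle gives it at the center.

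It remains to carry the solution from $x=\eps$ to $x$ of order one. On this range the exact, near-zone and far-zone equations all take the form
\[
x\,\partial_x\mathbf R=\big[\mathsf M+O(x+\eps/x)\big]\mathbf R,\qquad \mathbf R=x^{1/2-i\q}(R,xR'),
\]
with the same constant matrix $\mathsf M$, whose eigenvalues are $\pm\nu$. The exact coefficients differ from the near-zone ones by $O(x)$ and from the far-zone ones by $O(\eps/x)$. The integral of $(x+\eps/x)\,dx/x$ over the range is bounded. By Gr\"onwall's inequality, all three propagators from $t$ to $x\ge t$ are then at most $C(x/t)^\mu$.

With \eqref{e:start} and Duhamel's formula this gives
\[
\|R_{\rm in}\|_x\le C\eps^{1/2}(x/\eps)^\mu,\qquad \|R_{\rm in}-R_0\|_x\le Cx\,\eps^{1/2}(x/\eps)^\mu .
\]
So \eqref{e:mid} holds with $R_{\rm in}$ in place of $R_0$. We apply Duhamel's formula again, starting at $\sqrt\eps$ and using the far-zone propagator, and obtain at $x=1$
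\begin{equation}\label{e:match}
\|R_{\rm in}-\Phi\|_1\le C\eps^{1/2-\mu+\beta_0}+C\eps^{1/2-\mu}\int_{\sqrt\eps}^1\frac{\eps\,dt}{t^2}\le C\eps^{1-\re h+\beta}.
\end{equation}

We now evaluate $\W$ at $x=1$, using \eqref{e:lip}, \eqref{e:farW} and \eqref{e:match}. The result is
\begin{equation}\label{e:W}
\W=-N_\nu\,\Pi_{1-h-i\q}\,\Xi+O(\eps^{1-\re h+\beta}),\qquad
N_\nu=\frac{\Gamma(1+2\nu)^2\,(-2i\q)^{1/2-\nu-i\q}}{\Gamma(\frac12+\nu-i\q)^2},
\end{equation}
where
\begin{equation}\label{e:Xi}
\Xi=\begin{cases}
1/(2\nu)&\text{(supplementary)},\\
(1-\Theta)/(2\nu)&\text{(principal)},\\
-\ln(-2i\q\sigma)-4\gamma_E-2\Psi(\tfrac12-i\q)-\Psi(z+\tfrac12+i\q)&\text{(critical)},
\end{cases}
\end{equation}
and
\begin{equation}\label{e:Theta}
\Theta=\zeta\,\sigma^{2\nu}\,\frac{\Gamma(z+h+i\q)}{\Gamma(z+1-h+i\q)},\qquad \zeta=\frac{N_{-\nu}}{N_\nu}.
\end{equation}
Here $\Psi=\Gamma'/\Gamma$ and $\gamma_E$ is Euler's constant. The third line of \eqref{e:Xi} is the limit of the second as $\nu\to0$. At $\sigma=0$ we take limits at fixed $s$, so that $\Theta=\zeta s^{2\nu}$ and $\ln\sigma+\Psi(z+\frac12+i\q)$ becomes $\ln s$. The equation $\Theta=1$ is the quasinormal mode condition of \cite{Z}.

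For \eqref{e:W} to be useful, $\Xi$ must stay away from zero. If $\xi\ge\frac12$ and $t$ is real,
\[
|\im\Psi(\xi+it)|=\sum_{j\ge0}\frac{|t|}{(\xi+j)^2+t^2}\le\frac\pi2\tanh\pi|t| ,
\]
with equality at $\xi=\frac12$. In the critical case this gives $\im\Xi\ge\pi\tanh\pi\q$. In the principal case, integrating $\Psi$ along a vertical segment of length $2\delta$ shows that the ratio of gamma functions in \eqref{e:Theta} has modulus between $e^{-\pi\delta}$ and $e^{\pi\delta}$. The identity $|\Gamma(\frac12+it)|^2=\pi/\cosh\pi t$ gives $|\zeta|=\vartheta e^{-\pi\delta}$, where
\begin{equation}\label{e:theta}
\vartheta=\frac{\cosh\pi(\q-\delta)}{\cosh\pi(\q+\delta)}<1,\qquad\text{and so}\qquad \vartheta e^{-2\pi\delta}\le|\Theta|\le\vartheta .
\end{equation}
In all three cases, $|\Xi|\ge c>0$ for all $\re s\ge0$ and $\sigma\ge0$ with $\eps>0$.

\section{Linear response: the horizon transient}

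\subsection{The uniform law}

By Theorem \ref{t:mode}, Eqs.~\eqref{e:d0} and \eqref{e:rec} continue $d_n$ holomorphically to $\im k>0$. Fix $n>\re h$, and require also that $\beta<n-\re h$.

First let $\eps\le\eps_0$, with $\eps_0$ small. Since $|s+j\sigma|\ge\eps/\sqrt2$ for $j\ge1$, induction in \eqref{e:rec} gives
\[
d_n=d_0\left[\frac{(-1)^n(h-i\q)_n(1-h-i\q)_n}{(s+\sigma)\cdots(s+n\sigma)}+O(\eps^{1-n})\right],
\]
where $(\cdot)_n$ is the Pochhammer symbol. By \eqref{e:lip}, the integral in \eqref{e:d0} is within $O(\eps)$ of its value at $k=\sigma=0$. Inverting \eqref{e:W}, we obtain
\begin{equation}\label{e:dn}
d_n=\frac{2H_n}{\Pi_{1-h-i\q}\,\Xi\,(s+\sigma)\cdots(s+n\sigma)}+O(\eps^{\re h-1-n+\beta}),
\end{equation}
with
\begin{equation}\label{e:H}
H_n=\frac{(-1)^{n+1}(h-i\q)_n(1-h-i\q)_n}{2N_\nu}\iint U_0\,S|_{\sigma=0}\,\frac{dr}r\,dv .
\end{equation}
The prefactor is nonzero because $\q\neq0$. Thus $H_n$ vanishes only for a set of sources of complex codimension one.

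Next let $\eps\ge\eps_0$, with $\im k$ bounded. For bounded $|\omega|$, Eq.~\eqref{e:angle} gives $|d_0|\le C/|\mathbf u_{\rm in}|\le C'$. This includes a neighborhood of the branch point $\omega=0$. For large $|\omega|$, Eq.~\eqref{e:high} and the smoothness of $S$ make $d_0$ decrease faster than any power of $k$. The recursion \eqref{e:rec} costs only a polynomial factor. The explicit term in \eqref{e:dn} is $O(\eps^{\re h-1-n})$, so \eqref{e:dn} holds in this region too.

The rapid decrease lets us move the contour in $\partial_r^n\psi|_{r=1}=(2\pi)^{-1}\int e^{-ikv}d_n\,dk$ to the line $\im k=1/v$. On this line $|e^{-ikv}|=e$, and $\eps$ is comparable to $|\re k|+\sigma+1/v$. The error in \eqref{e:dn} contributes at most
\[
C\int_{-\infty}^\infty\big(|t|+\sigma+1/v\big)^{\re h-1-n+\beta}dt=C'(\sigma+1/v)^{\re h-n+\beta}.
\]
This proves our main result.

\begin{theorem}\label{t:law}
Let $\q>0$, $\ell\ge0$, $n>\re h$ and $0<\beta<\min(\beta_0,\,n-\re h)$. Uniformly for $0\le\sigma\le1$ and $v\ge1$, the retarded solution of \eqref{e:wave} satisfies
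\begin{equation}\label{e:law}
\partial_r^n\psi\big|_{r=1}=H_n\,G_n(v,\sigma)+O\!\left(\Big(\frac{v}{1+\sigma v}\Big)^{n-\re h-\beta}\right),
\end{equation}
where $H_n$ is given by \eqref{e:H} and
\begin{equation}\label{e:G}
G_n(v,\sigma)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\frac{e^{sv/2}\,ds}{\Pi_{1-h-i\q}\,\Xi\,(s+\sigma)\cdots(s+n\sigma)} .
\end{equation}
\end{theorem}

The integral converges absolutely. The error is additive, so \eqref{e:law} does not resolve the weak tail that remains after the transient has died away.

\subsection{Near-extremal case}

For $\sigma>0$ let $\tau=\sigma v/2$, the advanced time multiplied by the surface gravity. Theorem \ref{t:law} gives, for all $v\ge1$,
\begin{equation}\label{e:F}
\partial_r^n\psi\big|_{r=1}=\sigma^{h+i\q-n}\big[H_nF_n(\tau,\sigma)+O(\sigma^\beta)\big],\qquad
F_n=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\frac{\Gamma(z+h+i\q)}{\Gamma(z+1+n)}\,\frac{e^{z\tau}}{\Xi}\,dz .
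\end{equation}
Without the factor $1/\Xi$, Euler's beta integral shows that $F_n$ would be
\begin{equation}\label{e:F0}
F_n^0(\tau)=\frac{e^{-(h+i\q)\tau}(1-e^{-\tau})^{n-h-i\q}}{\Gamma(n+1-h-i\q)} .
\end{equation}
This is the profile given by the overtone sum of \cite{Z}. Its modulus peaks at $\tau=\ln(n/\re h)$, with value
\[
m_n=\frac{(\re h/n)^{\re h}\,(1-\re h/n)^{n-\re h}}{|\Gamma(n+1-h-i\q)|}.
\]

\subsubsection{Supplementary harmonics}

Here $F_n=2\nu F_n^0$ exactly, so as $\sigma\to0$
\begin{equation}
\sup_{v\ge1}|\partial_r^n\psi|_{r=1}=\sigma^{h-n}\big[2\nu\,m_n|H_n|+O(\sigma^\beta)\big].
\end{equation}

\subsubsection{Critical harmonics}

Write $\Xi=|\ln\sigma|+\Xi_1(z)$, where $|\Xi_1|\le C\ln(2+|z|)$. Since $|\Xi|\ge c$, we have $|\ln\sigma|\le|\Xi|(1+|\Xi_1|/c)$, and hence
\[
\left|\frac1\Xi-\frac1{|\ln\sigma|}\right|\le\frac{C\ln^2(2+|z|)}{\ln^2\sigma}.
\]
This bound is integrable against the gamma functions in \eqref{e:F}. So $F_n=F_n^0/|\ln\sigma|+O(1/\ln^2\sigma)$ uniformly in $\tau$, and
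\begin{equation}
\sup_{v\ge1}|\partial_r^n\psi|_{r=1}=\frac{\sigma^{1/2-n}}{|\ln\sigma|}\big[m_n|H_n|+O(1/|\ln\sigma|)\big].
\end{equation}

\subsubsection{Principal harmonics}

Now $F_n$ depends on $\sigma$ only through the phase $\sigma^{-2i\delta}$ in $\Theta$. It is periodic in $\ln\sigma$ with period $\pi/\delta$. Different phases give different Laplace transforms, and therefore different profiles. If $H_n\ne0$, the rescaled field $\sigma^{n-h-i\q}\partial_r^n\psi|_{r=1}$ thus approaches a closed curve of profiles as $\sigma\to0$, and has no limit.

Each profile is continuous and vanishes at $\tau=0$ and as $\tau\to\infty$. It depends continuously on the phase in the supremum norm. The function $\mathcal P_n(\sigma)=\max_\tau|F_n(\tau,\sigma)|$ is therefore positive, continuous and periodic in $\ln\sigma$, and
\begin{equation}
\sup_{v\ge1}|\partial_r^n\psi|_{r=1}=\sigma^{1/2-n}\big[\mathcal P_n(\sigma)|H_n|+O(\sigma^\beta)\big]\qquad\text{for every }\beta<\tfrac12 .
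\end{equation}
For $n=1$ this fixes the coefficient of $1/\sigma$ in the peak of the transverse energy density $|\partial_r\psi|^2$.

The approximation made in \cite{Z}, following Hod \cite{Hod}, amounts to setting $\Theta=0$. The Laplace transform of $2\nu F_n-F_n^0$ is that of $F_n^0$ multiplied by $\Theta/(1-\Theta)$. Plancherel's theorem and \eqref{e:theta} then give, for every $\sigma>0$,
\begin{equation}
\frac{\vartheta e^{-2\pi\delta}}{1+\vartheta}\le\frac{\|2\nu F_n-F_n^0\|_{L^2(d\tau)}}{\|F_n^0\|_{L^2(d\tau)}}\le\frac{\vartheta}{1-\vartheta}.
\end{equation}
The approximation is exponentially accurate for large $\delta$, but its error does not tend to zero at extremality. As $\delta\to0$ the lower bound tends to $\frac12$.

\subsection{Extremal case}

At $\sigma=0$ we have $\Theta=\zeta s^{2\nu}$. By \eqref{e:theta}, the geometric series for $1/(1-\Theta)$ converges uniformly on the contour in \eqref{e:G}. For a principal harmonic, termwise integration gives
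\begin{equation}\label{e:ext}
G_n(v,0)=2\nu\sum_{j=0}^\infty\frac{\zeta^j\,(v/2)^{n-h-i\q-2j\nu}}{\Gamma(n+1-h-i\q-2j\nu)} .
\end{equation}
For a supplementary harmonic only the $j=0$ term is present. Equation \eqref{e:ext} has the rate $v^{n-1/2}$ fitted in \cite{Z} and the series form found in \cite{GZ,G2}. The known extremal instability is thus the case $\sigma=0$ of Theorem \ref{t:law}.

\section{Symmetry interpretation}

The dilation of the near-horizon AdS$_2$ geometry sends $(v,x,\sigma)$ to $(v/b,bx,b\sigma)$. Its role in fixing the extremal rates is explained in \cite{Z,GZ}. Rescaling $s$ in \eqref{e:G} shows how much of this symmetry survives the coupling to the far zone. For supplementary harmonics,
\[
G_n(v/b,b\sigma)=b^{h+i\q-n}G_n(v,\sigma)
\]
for every $b>0$. For principal harmonics the dilation multiplies $\Theta$ by $b^{-2i\delta}$, and the relation holds only when $\ln b$ is a multiple of $\pi/\delta$. Such discrete scale invariance is familiar from charged fields in holography \cite{FLMV}. For critical harmonics the dilation shifts $\Xi$ by $-\ln b$, which accounts for the logarithm in the peak height.

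One may read $\Theta$ as the amplitude for a wave to make a round trip between the near and far zones. The bound $|\Theta|\le\vartheta<1$ says that each trip reduces the amplitude, in spite of superradiance. The bound is independent of the length $|\ln\sigma|$ of the throat, which enters only as a phase. This is why the repeated reflections neither produce a growing mode nor become negligible at extremality.

\appendix
\section{Rotating black holes}

On a Kerr-Newman background with $a^2+Q^2\le M^2$, a massless charged scalar of real frequency $\omega$ and azimuthal number $m$ has the radial equation
\begin{equation}\label{e:KN}
\ddot Z+(K^2-\lambda\Delta)Z=0,\qquad K=\omega(r^2+a^2)-am-\q r .
\end{equation}
In this appendix a dot denotes $\Delta\,d/dr$, and $\Delta=(r-r_+)(r-r_-)$ with $r_++r_-=2M$. The constant $\lambda$ is an eigenvalue of
\[
-\frac1{\sin\theta}\partial_\theta\sin\theta\,\partial_\theta+\frac{(m-a\omega\sin^2\theta)^2}{\sin^2\theta}.
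\]
Hence $\lambda\ge0$, and $\lambda\ge m^2$ if $am\omega\le0$.

Assume $\omega\ne0$, and in the extremal case assume $K(r_+)\ne0$. As in Sec.~\ref{s:bc}, a mode is a solution for which $e^{i\chi}Z$ is $C^1$ at $r_+$ and $re^{-i\chi}Z$ is $C^1$ in $1/r$ at infinity, with nonzero limits. Here $\chi'=K/\Delta$. Suppose that a mode exists. We allow any real $\q$, so by conjugation we may take $\omega>0$.

The constant flux $\im(\dot Z\bar Z)$ equals $-K(r_+)|Z|^2$ at the horizon and is positive at infinity. So $K(r_+)<0$, and
\[
K=\omega(r-r_0)(r-r_1),\qquad r_1<r_+<r_0 .
\]

\subsection{The case $r_1\le M$}

Use $(r-r_1)/(r_+-r_1)$ as the radial coordinate. Equation \eqref{e:KN} becomes the RN equation with $r_+=1$, $0<\rho<1$ and $-1\le r_-\le1$. For these values $r^3f'=(1+r_-)r-2r_-$ is still positive on $r>1$. Thus $V_1>0$, the expression \eqref{e:pos} is positive, and \eqref{e:sign} excludes the mode.

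\subsection{The case $r_1>M$}

We show that $X=\re(\dot Z\bar Z)$ would be both nonpositive and positive at $r_0$.

For $r\ge r_0$, apply \eqref{e:id} to $Z$ with the upper sign, $\kappa=K$, $V_0=\lambda\Delta$ and $V_1=0$. Then $w=K/(\Delta K')$, and
\[
\dot\J_+=\Big(2-\frac{KK''}{K'^2}-\frac{K\Delta'}{K'\Delta}\Big)|B_+|^2+\lambda\Delta\frac{KK''}{K'^2}|Z|^2\ge0 .
\]
The sign follows from $0\le KK''/K'^2\le\frac12$ and from $\Delta'/\Delta\le K'/K$, which holds because $r_0>r_+$ and $r_1>r_-$. At infinity $B_+=O(1)$, while $Z$ and $w$ are $O(1/r)$, so $\J_+\to0$. Therefore $X(r_0)=\J_+(r_0)\le0$.

For $r<r_0$ we use the bound on $\lambda$. Since $r_0r_1>M^2\ge a^2$, we have $am=-\omega(r_0r_1-a^2)<0$. With $L=r_0-r_+$, it follows that
\[
\sqrt\lambda\ge|m|=\omega(r_0r_1-a^2)/|a|\ge\omega(r_0-|a|)\ge\omega L .
\]
In terms of $x=r-r_+$,
\[
K^2-\lambda\Delta=\omega^2(L-x)^2\big[(r_+-r_1)^2-T(x)\big],\qquad
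T=2(r_1-M)x+\Delta\Big(\frac{\lambda}{\omega^2(L-x)^2}-1\Big).
\]
On $[0,L)$ the function $T$ is convex, has positive derivative, and runs from $0$ to $\infty$. So $K^2-\lambda\Delta$ has exactly one zero $x_t$ in $(0,L)$, and it is simple.

On $[0,x_t)$ put $\kappa=(K^2-\lambda\Delta)^{1/2}$. Then $1/\kappa$ is convex in $x$ with positive derivative. Since $\Delta$ increases, $(1/\kappa)\ddot{}>0$. Conditions of this kind are classical in the study of monotone amplitudes \cite{Hartman}. Apply \eqref{e:id} with this $\kappa$, the upper sign and $V_0=V_1=0$. It gives
\[
\dot\J_+=\frac{\kappa^3}{\dot\kappa^2}\,(1/\kappa)\ddot{}\;|B_+|^2\ge0 .
\]
At the horizon $\kappa=-K+O(\Delta)$, so $B_+=O(\Delta)$, while $w=O(1/\Delta)$. Hence $\J_+\to0$ there. At $x_t$ we have $w\to0$, so $X(x_t)\ge0$. Between $x_t$ and $L$,
\[
\dot X=|\dot Z|^2+(\lambda\Delta-K^2)|Z|^2>0 .
\]
Thus $X(r_0)>0$, a contradiction. We conclude:

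\begin{theorem}
On a Kerr-Newman black hole with $a^2+Q^2\le M^2$, a massless scalar of any charge has no mode of real frequency $\omega\ne0$. In the extremal case the threshold $K(r_+)=0$, where modes are not defined, is excluded.
\end{theorem}

For neutral fields this was known on Kerr \cite{SR,TdC} and on subextremal Kerr-Newman \cite{Civin}. We make no claim here about complex frequencies or time evolution when $a\ne0$.

\end{document}
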